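\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{\sc theorem}
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{cor}[thm]{\sc corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\sc Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\limone}{\lim\nolimits^1}
\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}
\newcommand{\modu}{U^\mathrm{op}\mbox{-}\mathbf{Mod}}

\begin{document}

\title{Duality in algebraic (co)homology theories without assuming finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality theorem of Kowalzig and Kr\"ahmer for a $\times_A$-Hopf algebra $U$ presupposes a finite resolution of $A$ by finitely generated projectives. Finite generation is shown to be automatic if $U$ has countable dimension and the dualising module is countably generated. For a countably generated algebra over a field, finite Hochschild dimension can therefore replace homological smoothness in Van den Bergh duality. We also weaken biprojectivity to one-sided flatness, obtain a duality in infinite homological dimension, and treat groups and pointed Hopf algebras of any cardinality.
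\end{abstract}
\maketitle

\section{Introduction}
If $U$ is a $\times_A$-Hopf algebra in the sense of Schauenburg \cite{Sch}, then
$$
\Ext^\bullet_U(A,M),\qquad \Tor_\bullet^U(N,A)
$$
generalise the (co)homology of groups and of Lie, Lie-Rinehart and associative algebras. Kowalzig and Kr\"ahmer \cite[Theorem~1]{KK} relate the two by a cap product and prove a duality theorem which unifies those of Van den Bergh \cite{VdB} and Huebschmann \cite{Hue}. They assume that $U$ is projective over $A$ on both sides, that $\Ext^\bullet_U(A,U)$ is concentrated in one degree, and that $A$ is a \emph{perfect} $U$-module. The last condition means that $A$ has finite projective dimension and is of type $FP_\infty$, that is, has a resolution by finitely generated projectives.

Our purpose is to deduce the $FP_\infty$ property instead of assuming it. Call $U$ \emph{small} if it is countable, or if the ground ring is a field over which $U$ has countable dimension. The remaining notation is recalled in Section~\ref{prelim}.

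\begin{thm}\label{main}
Let $U$ be a $\times_A$-Hopf algebra such that the right $A$-module $U_\lhd$ is flat. Then there are natural products
$$
\smallfrown\,:\Ext^m_U(A,M)\times\Tor_n^U(N,A)\rightarrow\Tor^U_{n-m}(M\otimes N,A),
$$
which are those of \cite{KK} when $U$ is $A$-biprojective.

Suppose that $A\in\umod$ has finite projective dimension and that $\Ext^m_U(A,U)=0$ for $m\neq d$. Put $A^*:=\Ext^d_U(A,U)$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $A$ is of type $FP_\infty$.
\item[(b)] $U$ is small and $A^*$ is countably generated over $U$.
\item[(c)] $U$ is an integral group ring ($A=\Z$) or a pointed Hopf algebra over a field $A$, of any cardinality, and $A^*$ is countably generated over $A$.
\end{enumerate}
Then $A$ is perfect, and there is a canonical $[\omega]\in\Tor_d^U(A^*,A)$ for which
$$
\cdot\smallfrown[\omega]:\Ext^m_U(A,M)\rightarrow\Tor^U_{d-m}(M\otimes A^*,A)
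$$
is bijective for all $m$ whenever $\Tor^A_q(M,A^*)=0$ for all $q>0$.
\end{thm}

Case (a) contains the theorem of \cite{KK} and needs only a slight change of its proof. The substance lies in (b) and (c), and in the next result, which drops finite projective dimension as well. As in \cite{KK}, we call $A^*$ \emph{invertible} if $M\mapsto M\otimes A^*$ is an equivalence $\umod\rightarrow\modu$.

\begin{thm}\label{second}
Let $U$ be a small $\times_A$-Hopf algebra with $U_\lhd$ flat, let $d\ge0$, and put $A^*:=\Ext^d_U(A,U)$.
\begin{enumerate}
\item[1.] If $\Ext_U^m(A,U)=0$ for $m\neq d$ and $A^*$ is countably generated over $U$, then there are natural isomorphisms
$$
\Ext^m_U(A,M)\simeq\Tor^U_{d-m}(M\otimes A^*,A)
$$
for all $M\in\umod$ of finite flat dimension with $\Tor^A_q(M,A^*)=0$ for $q>0$.
\item[2.] Suppose that the ring $A$ has left global dimension $w<\infty$, that $A^*$ is invertible, and that $\Ext^m_U(A,U)=0$ for all $m\le d+w$ other than $d$. Then $U\in\umod$ has injective dimension at most $d+w$, the hypotheses of 1.~hold, and $A$ is of type $FP_\infty$.
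\end{enumerate}
\end{thm}

Consider for example an algebra $A$ of countable dimension over a field, and $U=A^e$. Van den Bergh's original hypothesis was that $H^\bullet(A,A^e)$ is an invertible bimodule placed in a single degree. The erratum to \cite{VdB} adds finite Hochschild dimension, while later accounts such as \cite{Gin,KK} ask that $A$ be homologically smooth, that is, perfect over $A^e$. By Theorem~\ref{main} these two amendments are equivalent, so either may be used to define (twisted) Calabi-Yau algebras of countable dimension. By Theorem~\ref{second}, no amendment is needed for bimodules of finite flat dimension.

Next, let $U$ be a Hopf algebra of countable dimension over a field $k$, with bijective antipode. If the first nonzero $\Ext^d_U(k,U)$ is one-dimensional, then Theorem~\ref{second} shows that $U$ is Artin-Schelter Gorenstein and that $k$ is of type $FP_\infty$. Such finiteness appears as a separate hypothesis in recent work on non-Noetherian Hopf algebras, see \cite{LeC,WZ}.

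The closest earlier result is due to Margolis \cite[Theorem~A]{Mar}, who removed the finiteness assumptions from a theorem of Farrell \cite{Far}. For a countable group $G$ and a field $k$, he shows that the first nonzero $H^d(G,kG)$ has dimension $1$ or $\infty$, and that in the former case $G$ is a coarse Poincar\'e duality group of type $FP_\infty$ over $k$. For these group algebras and one-dimensional $A^*$, our finiteness conclusions are thus his. We share with his proof a count of the sizes of $\lim$ and $\limone$, an idea that goes back to Gray \cite{Gra}. The rest of his argument uses the coarse geometry of $G$, which is not available for general $U$.

Theorem~\ref{converse} is a converse to Theorem~\ref{main}, modelled on the characterisation of duality groups by Bieri and Eckmann \cite{BE1,BE2}. The examples in Section~\ref{counter} show that none of flatness, finite projective dimension, smallness of $U$ and countable generation of $A^*$ can be deleted from Theorem~\ref{main}(b). We do not know whether smallness is needed when $A^*$ is invertible, apart from the cases in (c), nor whether $w<\infty$ is needed for the $FP_\infty$ property in Theorem~\ref{second}.

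\section{Preliminaries on $\times_A$-Hopf algebras}\label{prelim}
\subsection{Some conventions}
We use the notation of \cite{KK}. Thus $A$ is an algebra over a commutative ring $k$, and $U$ is a left $\times_A$-Hopf algebra with structure map $\eta:A^e\rightarrow U$, coproduct $u\mapsto u_{(1)}\otimes_Au_{(2)}$ and translation map $u\mapsto u_+\otimes_{A^\op}u_-$. Modules $M\in\umod$ and $N\in\modu$ are $A$-bimodules via
$$
a\rhd m\lhd b:=\eta(a\otimes b)m,\qquad
a\blacktriangleright n\blacktriangleleft b:=n\,\eta(b\otimes a).
$$
We write $\pd$ for projective dimension. ``Countable'' includes finite.

\begin{dfn}
We fix one of two meanings of the word small for $k$-modules: either countable, or, when $k$ is a field, of countable dimension.
\end{dfn}

Smallness passes to subquotients, extensions and countable direct sums. A module over a small algebra is small if and only if it is countably generated.

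We will use the following criterion \cite{BE2,Bro}, see also \cite[Theorem~1.3]{Bie}.

\begin{thm}\label{crit}
For a left module $L$ over a ring $U$, the following are equivalent:
\begin{enumerate}
\item[1.] $L$ is of type $FP_\infty$.
\item[2.] All functors $\Ext^m_U(L,\cdot)$ commute with direct limits.
\item[3.] For each set $I$, the canonical map $U^I\otimes_UL\rightarrow L^I$ is bijective and $\Tor_q^U(U^I,L)=0$ for $q>0$.
\end{enumerate}
The analogous statement holds for right modules.
\end{thm}

\subsection{Tensor products \cite{KK}}
For $L,M\in\umod$ and $N\in\modu$, the tensor products over $A$ carry the actions
$$
u(l\otimes_Am)=u_{(1)}l\otimes_Au_{(2)}m,\qquad (m\otimes_An)u=u_-m\otimes_Anu_+.
$$
The resulting modules are denoted by $L\otimes M\in\umod$ and $M\otimes N\in\modu$. Sections 3.3 and 3.4 of \cite{KK} provide, without any projectivity assumption, natural isomorphisms
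\begin{align}
U\otimes M&\simeq{}_\blacktriangleright U\otimes_{A^\op}M_\lhd,\label{galois}\\
(L\otimes M)\otimes N&\simeq L\otimes(M\otimes N),\label{assoc}\\
(M\otimes N)\otimes_UL&\simeq N\otimes_U(L\otimes M).\label{flip}
\end{align}
The right hand side of (\ref{galois}) is the module induced along $\eta(1\otimes\cdot):A^\op\rightarrow U$. Taking $L=U$ in (\ref{flip}) and using naturality in $L$, we obtain isomorphisms in $\modu$
\begin{equation}\label{unit}
A\otimes N\simeq N,\qquad M\otimes U_U\simeq U_\lhd\otimes_A{}_\rhd M.
\end{equation}
Here $U_U$ is the regular right module, and $U$ acts on the last term by right multiplication in its first factor.

\subsection{Examples}
For $U=A^e$, both kinds of modules are $A$-bimodules and $M\otimes N$ is the bimodule $M\otimes_AN$. So invertible bimodules are invertible in our sense. The module $U_\lhd$ is flat whenever $A$ is flat over $k$.

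For a Hopf algebra with antipode $S$ over $A=k$, let $N$ be the right module given by a character $\chi$. Then $M\otimes N$ is $M$ with $u$ acting as $\chi(u_{(1)})S(u_{(2)})$. Hence $N$ is invertible if $S$ is bijective.

\section{Multiplicative structures}
In this section $U_\lhd$ is assumed to be flat.

\subsection{Tensoring flat modules}
\begin{lem}\label{flat}
If $F,F'\in\umod$ are flat, then $F_\lhd$ is flat over $A$ and $F\otimes F'$ is flat over $U$. The functor $M\mapsto M\otimes U_U$ is exact, and
$$\pd_{U^\op}(M\otimes U_U)\le\pd_A({}_\rhd M).$$
\end{lem}
\begin{proof}
Flat modules are direct limits of free ones \cite{Laz}. This gives the first claim and reduces the second to $F=U$. That case follows from (\ref{galois}), since induction preserves flatness. The rest follows from (\ref{unit}), because $U_\lhd\otimes_A\cdot$ is exact and sends projective $A$-modules to projective right $U$-modules.
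\end{proof}

\subsection{$\smallfrown$ and $\bullet$}
Let $P\rightarrow A$ and $F\rightarrow M$ be projective resolutions in $\umod$. The augmented complex $P\rightarrow A$ is an exact, bounded below chain complex of flat right $A$-modules, so it remains exact under $\cdot\otimes_AF_i$. By Lemma~\ref{flat}, the total complex $P\otimes F$ is therefore a flat resolution of $M$. Using (\ref{flip}) with the usual signs, we get a chain map
$$
N\otimes_U(P\otimes F)\simeq(F\otimes N)\otimes_UP\rightarrow(M\otimes N)\otimes_UP
$$
and hence a natural map
$$
\gamma:\Tor^U_n(N,M)\rightarrow\Tor^U_n(M\otimes N,A).
$$
We define
$$
\varphi\smallfrown x:=\gamma(\varphi\bullet x),
$$
where $\varphi\bullet\cdot:\Tor_n^U(N,A)\rightarrow\Tor^U_{n-m}(N,M)$ is induced by the morphism $\varphi:A\rightarrow M[m]$ in the derived category. For $A$-biprojective $U$, this is the composition that defines $\smallfrown$ in \cite[Section~3.5]{KK}.

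\begin{lem}\label{gamma}
Let $M\in\umod$ and $N\in\modu$.
\begin{enumerate}
\item[1.] If $\Tor_q^A(M,N)=0$ for $q>0$, then $\gamma$ is bijective.
\item[2.] For $q>0$ one has
$$
\Tor_q^U(N,U\otimes M)\simeq\Tor_q^A(M,N),\qquad\Tor_q^U((U\otimes M)\otimes N,A)=0.
$$
\end{enumerate}
\end{lem}
\begin{proof}
The homology of $F\otimes N$ is $\Tor^A(M,N)$, which gives 1. Next, $U\otimes F$ is a flat resolution of $U\otimes M$, and $N\otimes_U(U\otimes F)\simeq F\otimes N$ by (\ref{flip}). This is the first formula in 2. Finally, (\ref{assoc}) and 1., applied to the pair $U$ and $M\otimes N$, identify the last group with $\Tor_q^U(M\otimes N,U)=0$.
\end{proof}

\section{Finiteness}
\subsection{Towers}
A tower $X=(X_0\leftarrow X_1\leftarrow\cdots)$ is \emph{pro-zero} if for each $j$ some map $X_l\rightarrow X_j$ vanishes. Such towers have $\lim=\limone=0$, and they are closed under subquotients, extensions and additive functors. We refer to \cite[Section~3.5]{Wei} for $\limone$ and the Mittag-Leffler condition. The following is a form of Gray's observation \cite{Gra}.

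\begin{lem}\label{tower}
Let $X$ be a tower of small $k$-modules.
\begin{enumerate}
\item[1.] If $\lim X$ is small, then $\lim X\rightarrow X_j$ is injective for large $j$.
\item[2.] If $\limone X$ is small, then it vanishes, and the cokernels of the maps $\lim X\rightarrow X_j$ form a pro-zero tower.
\end{enumerate}
\end{lem}
\begin{proof}
The limit of a tower of surjections is, as a set (as a vector space if $k$ is a field), the product of its first term and the kernels of its maps. If this limit is small, then almost all these maps are bijective.

For 1., apply this to the tower of images of $\lim X$ in the $X_j$, whose limit is $\lim X$.

For 2., fix $j$ and let $Y_l$ be the image of $X_l\rightarrow X_j$. Then $\limone Y$ is a quotient of $\limone X$, and the exact sequence
$$
X_j\rightarrow\lim\nolimits_l X_j/Y_l\rightarrow\limone Y
$$
shows that the middle term is small. So the $Y_l$ stabilise, and $X$ is Mittag-Leffler. Hence $\limone X=0$, and the stable value of $Y_l$ is the image of $\lim X$.
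\end{proof}

\subsection{The small case}\label{small}
Let $U$ be any small $k$-algebra and $L$ a countably generated left module. Then $L$ has a free resolution $P$ with a countable basis. Every finite set of basis elements lies in a finite set that spans a subcomplex, so $P$ is an increasing union of such subcomplexes $P^{(j)}$. Put
$$
Q_j:=\Hom_U(P^{(j)},U),\qquad X^m_j:=H^m(Q_j).
$$
Each $Q_j$ is a bounded complex of finitely generated free right modules in nonnegative degrees. The complex $\Hom_U(P,M)$ is the limit of the tower of surjections $Q_j\otimes_UM$. For flat $M$, the Milnor sequence \cite[Theorem~3.5.8]{Wei} thus reads
\begin{equation}\label{milnor}
0\rightarrow\limone(X^{m-1}\otimes_UM)\rightarrow\Ext^m_U(L,M)\rightarrow\lim(X^m\otimes_UM)\rightarrow0.
\end{equation}

\begin{thm}\label{ring}
In this situation, suppose that the right $U$-module $\Ext^m_U(L,U)$ is countably generated for every $m$.
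\begin{enumerate}
\item[1.] The canonical map $\Ext_U^m(L,U)\otimes_UM\rightarrow\Ext_U^m(L,M)$ is bijective for all $m$ and all flat $M$.
\item[2.] If $L$ has finite flat dimension, then $L$ is perfect.
\end{enumerate}
\end{thm}
\begin{proof}
1. By (\ref{milnor}) with $M=U$, all $\lim X^m$ and $\limone X^m$ are small. Lemma~\ref{tower} shows that $\Ext^m_U(L,U)=\lim X^m$, and that the maps from this module to the $X^m_j$ have pro-zero kernels and cokernels. The latter remains true after tensoring with $M$. Hence
$$
\lim(X^m\otimes_UM)=\Ext_U^m(L,U)\otimes_UM,\qquad\limone(X^m\otimes_UM)=0,
$$
and (\ref{milnor}) gives the claim.

2. This step is a variant of Strebel's criterion \cite{Str}. All syzygies in $P$ are countably presented, and a countably presented flat module has projective dimension at most one \cite{Laz}. So $\pd_UL<\infty$. By Theorem~\ref{crit}, it remains to show that
$$
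\theta^m:\varinjlim\Ext^m_U(L,M_i)\rightarrow\Ext^m_U(L,\varinjlim M_i)
$$
is bijective for every direct system $(M_i)$. This is clear for $m>\pd_UL$, and by 1.~it holds for all $m$ if the $M_i$ are flat.

Suppose that $\theta^{m+1}$ is always bijective. Take the system of exact sequences $0\rightarrow K_i\rightarrow F_i\rightarrow M_i\rightarrow0$ with $F_i$ free on the set $M_i$, and compare the long exact sequences. The four lemma shows that $\theta^m$ is surjective for $(M_i)$. As that system was arbitrary, $\theta^m$ is also surjective for $(K_i)$. The four lemma now shows that it is injective for $(M_i)$. Descending induction completes the proof.
\end{proof}

\subsection{The uncountable case}
We need Shelah's singular compactness theorem \cite{She} in the following form. It is \cite[Theorem~7.29]{GT}, applied to the class of countably generated projective modules.

\begin{thm}\label{shelah}
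Let $M$ be a module whose minimal number of generators is a singular cardinal $\kappa$. Suppose that for each regular uncountable $\lambda<\kappa$ there is a family of projective submodules with fewer than $\lambda$ generators which contains $0$, is closed under unions of well-ordered chains of length less than $\lambda$, and has a member containing any given subset of $M$ of size less than $\lambda$. Then $M$ is projective.
\end{thm}

\begin{thm}\label{large}
Let $U$ be a group ring over $A=\Z$ or a pointed Hopf algebra over a field $A$. If the rank $\kappa$ of $U$ over $A$ is uncountable and $n:=\pd_UA$ is finite, then $\Ext^n_U(A,U)$ is not countably generated over $A$.
\end{thm}

The last part of the proof adapts the stationary set argument of Eklof and Fuchs \cite{EF}. The large direct sums needed for that argument are found inside $U$ itself.

\begin{proof}
By a subalgebra we mean here the group ring of a subgroup, respectively a Hopf subalgebra. Any infinite subset of $U$ lies in a subalgebra whose rank is at most the size of that subset. If $K\subset L$ are subalgebras, then $L$ is free over $K$ on both sides (see \cite{Rad} for the pointed case). In particular $\pd_KA\le\pd_LA\le n$. If $K$ has infinite rank, then it has no nonzero integral \cite{Swe}, so $\pd_KA\ge1$.

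Let $B_i(K)=K^{\otimes(i+1)}$ be the bar resolution of $A$ over $K$, and let $\Omega_i(K)\subset B_{i-1}(K)$, $i\ge1$, be the image of its differential. For $K\subset L$, flatness identifies $L\otimes_KB_i(K)$ and $L\otimes_K\Omega_i(K)$ with $LB_i(K)\subset B_i(L)$ and $L\Omega_i(K)\subset\Omega_i(L)$. The quotient $B_i(L)/LB_i(K)$ is free over $L$.

By Kaplansky's theorem \cite{Kap}, the projective module $\Omega_n(U)$ is a direct sum of countably generated modules $\Omega^s$. Let $p_s$ be the projections. Call $K$ \emph{closed} if it has infinite rank, $\Omega_n(K)$ is stable under all $p_s$, and $U\Omega_n(K)$ is a sum of some of the $\Omega^s$. Unions of chains of closed subalgebras are closed.

Every $K$ of infinite rank lies in a closed subalgebra of the same rank. Indeed, enlarge $K$ to $K'$ of the same rank so that, whenever $p_s\Omega_n(K)\neq0$, this set and a generating set of $\Omega^s$ lie in $\Omega_n(K')$. Repeat this countably often and take the union.

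\emph{Case 1: $\pd_KA=n$ for some $K$ of rank $\mu<\kappa$.} We may take $K$ closed. Then every $K$-linear map $\Omega_n(K)\rightarrow U$ extends to a $U$-linear map on $\Omega_n(U)$, so the restriction $\Ext^n_U(A,U)\rightarrow\Ext^n_K(A,U)$ is onto. We have $\Ext^n_K(A,\Omega_n(K))\neq0$, and $\Omega_n(K)$ is a summand of the free module $K^{(\mu)}$. As a $K$-module, $U$ is a direct sum of $\kappa$ copies of $K^{(\mu)}$. Hence $\Ext^n_K(A,U)$ contains a direct sum of $\kappa$ nonzero $A$-modules, and we are done.

\emph{Case 2: $\pd_KA<n$ for all $K$ of rank less than $\kappa$.} Then $n\ge2$. The modules $M(K):=U\Omega_{n-1}(K)$ are projective for these $K$, whereas $M(U)$ is not.

If $\kappa$ were singular, we could apply Theorem~\ref{shelah} to $M(U)\oplus B_1(U)$, using $0$ and the submodules $M(K)\oplus UB_1(K)$ with $K$ of rank less than $\lambda$. The second summand ensures that $\kappa$ generators are needed and that chains of these submodules come from chains of subalgebras. This would make $M(U)$ projective, so $\kappa$ is regular.

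Write $U$ as the union of a continuous chain $(K_\delta)_{\delta<\kappa}$ of closed subalgebras of rank less than $\kappa$. After passing to a continuous subchain, we may assume that if $M(K_\beta)/M(K_\delta)$ is nonprojective for some $\beta>\delta$, then it is so for $\beta=\delta+1$. Let $E$ be the set of those $\delta$ for which this happens. Then $E$ is stationary: a closed unbounded set disjoint from $E$ would give a continuous filtration of $M(U)$ with projective quotients.

Let $\delta\in E$, $K=K_\delta$ and $L=K_{\delta+1}$. We have an exact sequence
\begin{equation}\label{nonsplit}
0\rightarrow\frac{\Omega_n(L)}{L\Omega_n(K)}\rightarrow\frac{B_{n-1}(L)}{LB_{n-1}(K)}\rightarrow\frac{\Omega_{n-1}(L)}{L\Omega_{n-1}(K)}\rightarrow0
\end{equation}
of $L$-modules with free middle term. The last term induces to $M(L)/M(K)$, so it is not projective and (\ref{nonsplit}) does not split. It is a quotient of a projective module by a projective submodule, so the first term $W_\delta$ is projective.

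Now $W_\delta$ has fewer than $\kappa$ generators, $U$ is free of rank $\kappa$ over $L$, and $L$ lies in the span of finitely many basis elements. Hence there are $L$-linear maps
$$
\iota_\delta:W_\delta\rightarrow U,\qquad\pi_\delta:U\rightarrow W_\delta,\qquad\pi_\delta\iota_\delta=\mathrm{id},\qquad\pi_\delta(L)=0.
$$
The sum of those $\Omega^s$ which lie in $U\Omega_n(L)$ but not in $U\Omega_n(K)$ is canonically isomorphic to $U\otimes_LW_\delta$. Let $c_\delta:\Omega_n(U)\rightarrow U$ be the projection onto this sum followed by the $U$-linear extension of $\iota_\delta$. For any $T\subset E$, the sum $c_T:=\sum_{\delta\in T}c_\delta$ is finite on each element and defines a class in $\Ext^n_U(A,U)$.

By Solovay's theorem \cite[Theorem~8.10]{Jec}, $E$ splits into $\kappa$ disjoint stationary sets. We claim that for distinct such sets $T,T_1,\dots,T_r$ and $a_i\in A$, the class of $c=c_T+\sum_ia_ic_{T_i}$ is nonzero. This gives $\kappa$ linearly independent classes over a field and $\kappa$ distinct classes over $\Z$, as required.

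Suppose that $c$ extends to a $U$-linear map $b:B_{n-1}(U)\rightarrow U$. The $\delta$ with $b(B_{n-1}(K_\delta))\subset K_\delta$ form a closed unbounded set, so one of them lies in $T$. Take $K,L$ as above for this $\delta$. Then $\pi_\delta b$ vanishes on $LB_{n-1}(K)$. Given $x\in\Omega_n(L)$ with class $\bar x\in W_\delta$, let $x'$ be its component in $U\Omega_n(K)$. Since $L$ is closed and $U$ is faithfully flat over $L$,
$$
x'\in\Omega_n(L)\cap U\Omega_n(K)=L\Omega_n(K).
$$
Therefore $\pi_\delta b(x)=\pi_\delta c(x-x')=\pi_\delta\iota_\delta(\bar x)=\bar x$. So $\pi_\delta b$ splits (\ref{nonsplit}), a contradiction.
\end{proof}

\begin{cor}
A group $G$ is of type $FP$ if and only if it has finite cohomological dimension and $H^\bullet(G,\Z G)$ is countable.
\end{cor}
\begin{proof}
Under these two conditions, $G$ is countable by Theorem~\ref{large} and $\Z$ is perfect by Theorem~\ref{ring}. Conversely, a group of type $FP$ is finitely generated, so a finite complex of countable groups computes $H^\bullet(G,\Z G)$.
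\end{proof}

\section{Duality and the proofs of Theorems~\ref{main} and~\ref{second}}
\subsection{The duality isomorphism}
Let $U_\lhd$ be flat and $\Ext^m_U(A,U)=0$ for $m\neq d$. The canonical map
\begin{equation}\label{norm}
\mathrm{RHom}_U(A,U)\otimes^{\mathrm L}_UM\rightarrow\mathrm{RHom}_U(A,M)
\end{equation}
is a morphism of exact functors on the derived category. In cohomology it gives
$$
\nu:\Tor^U_{d-m}(A^*,M)\rightarrow\Ext^m_U(A,M).
$$

\begin{proof}[Proof of Theorem~\ref{second}.1]
The $U$-module $A$ is cyclic, so Theorem~\ref{ring} applies to it. It says that (\ref{norm}) is an isomorphism for flat $M$. By induction on the length of a flat resolution, the same holds for $M$ of finite flat dimension. By Lemma~\ref{gamma}, $\gamma\nu^{-1}$ is the desired isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a), $A$ is perfect by definition, and in case (b) by Theorem~\ref{ring}. In case (c), Theorem~\ref{large} shows that $U$ is small, so (b) holds.

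We now conclude as in \cite[Section~4]{KK}. For a finite resolution $P\rightarrow A$ by finitely generated projectives, we have $\Hom_U(P,U)\otimes_UM\simeq\Hom_U(P,M)$. Thus $\nu$ is bijective for all $M$. Define $[\omega]:=\nu^{-1}(\mathrm{id}_A)$. Naturality of (\ref{norm}) with respect to $\varphi:A\rightarrow M[m]$ gives $\nu(\varphi\bullet[\omega])=\varphi$, up to a sign depending only on the degrees. Hence $\cdot\smallfrown[\omega]=\pm\gamma\nu^{-1}$, and Lemma~\ref{gamma} applies.
\end{proof}

We can now say exactly when duality holds for all coefficients.

\begin{thm}\label{converse}
For a $\times_A$-Hopf algebra with $U_\lhd$ flat and $d\ge0$, the following are equivalent:
\begin{enumerate}
\item[1.] For some $N\in\modu$ there are natural isomorphisms
$$\Ext^m_U(A,M)\simeq\Tor_{d-m}^U(M\otimes N,A),\qquad m\ge0,\ M\in\umod.$$
\item[2.] $A$ is perfect, $\Ext^m_U(A,U)=0$ for $m\neq d$, and $\Tor_q^A(M,A^*)=0$ for all $q>0$ and $M\in\umod$.
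\end{enumerate}
In this case $N\simeq A^*$. If $U$ is small, then ``$A$ is perfect'' may be replaced by ``$A$ has finite flat dimension and $A^*$ is countably generated''.
\end{thm}
\begin{proof}
Theorem~\ref{main} shows that 2.~implies 1. Assume 1. Then $\Ext_U^m(A,\cdot)$ commutes with direct limits and vanishes for $m>d$, so $A$ is perfect. Taking $M=U$ and using Lemma~\ref{gamma}.1, we get $\Ext_U^m(A,U)\simeq\Tor^U_{d-m}(N,U)$. This is right $U$-linear by naturality, which gives the vanishing for $m\neq d$ and $N\simeq A^*$. For $q>0$, Lemma~\ref{gamma}.2 and the bijectivity of $\nu$ give
$$
\Tor_q^A(M,A^*)\simeq\Tor_q^U(A^*,U\otimes M)\simeq\Ext_U^{d-q}(A,U\otimes M).
$$
This is zero if $q>d$, and is isomorphic to $\Tor^U_q((U\otimes M)\otimes N,A)=0$ otherwise. The last statement follows from Theorem~\ref{ring}, since $A^*$ is small when $A$ is perfect.
\end{proof}

\subsection{The invertible case}
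The first step below is inspired by the use of tensor products to bound the projective dimension of injective modules over group rings, cf.~\cite{GG}.

\begin{proof}[Proof of Theorem~\ref{second}.2]
Put $r:=d+w$. By (\ref{unit}), $A^*$ corresponds to the cyclic module $A$ under an equivalence, so it is finitely generated.

\emph{Step 1: injective left or right $U$-modules have projective dimension at most $r$.} Use the notation of Section~\ref{small} with $L=A$. Let $D\subset\Hom_U(P,U)$ be the subcomplex consisting of all cochains of degree less than $d$ and the cocycles of degree $d$. It is quasi-isomorphic to $A^*[-d]$, and $H^m(D)=\Ext^m_U(A,U)$ is small for $m\le r$. By (\ref{milnor}) and Lemma~\ref{tower}, the maps $H^m(D)\rightarrow X_j^m$ have pro-zero kernels for $m\le r$ and pro-zero cokernels for $m<r$. If $C_j$ denotes the mapping cone of $D\rightarrow Q_j$, then the towers $H^m(C_j)$ are thus pro-zero for $m<r$.

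Let $J\in\modu$ be injective. Write $J\simeq M\otimes A^*$ and choose a projective resolution $F\rightarrow M$. Since the $F_i$ are flat right $A$-modules and $C_j$ is bounded, there is a spectral sequence
$$
\Tor^A_q(M,H^m(C_j))\Rightarrow H^{m-q}(F\otimes C_j),
$$
natural in $j$. Only terms with $q\le w$, and hence with $m<r$, contribute to total degree $d-1$. So the tower $H^{d-1}(F\otimes C_j)$ is pro-zero. Its maps to $H^d(F\otimes D)$ are compatible, so they vanish for large $j$. For such a $j$, the map
$$
H^d(F\otimes D)\rightarrow H^d(F\otimes Q_j)
$$
is injective.

The functors $\cdot\otimes A^*$ and $\cdot\otimes U_U$ are exact. In the derived category of right $U$-modules we therefore have $F\otimes D\simeq J[-d]$ and $F\otimes Q_j\simeq M\otimes Q_j$. We have obtained a morphism $J[-d]\rightarrow M\otimes Q_j$ that is injective on $H^d$. As $J$ is injective, morphisms from a complex $Y$ to $J[-d]$ correspond to module maps $H^d(Y)\rightarrow J$, and our morphism has a left inverse.

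The complex $M\otimes Q_j$ is bounded and lies in nonnegative degrees, and its terms have projective dimension at most $w$ by Lemma~\ref{flat}. It thus has no nonzero morphism to $N[i]$ for $N\in\modu$ and $i>w$. The same holds for its summand $J[-d]$, that is, $\pd\,J\le r$. The equivalence $\cdot\otimes A^*$ transfers this bound to injective left modules.

\emph{Step 2: $U\in\umod$ has injective dimension at most $r$.} Let $L$ be any cyclic left module, and let $X^m$ now be the towers attached to $L$. For injective $J\in\modu$ we have
$$
\varinjlim_j\Hom_{U^\op}(X^m_j,J)\simeq\Tor^U_m(J,L),
$$
which is zero for $m>r$ by Step 1. Applying this to an embedding of $X^m_j$ into an injective module shows that $X^m$ is pro-zero for $m>r$. By (\ref{milnor}) and Baer's criterion, $U$ has injective dimension at most $r+1$. If now $L$ is any left module and $L\subset J'$ with $J'$ injective, then $\Ext_U^{r+1}(J',U)\rightarrow\Ext_U^{r+1}(L,U)$ is onto. Its source vanishes by Step 1, which proves the bound $r$.

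\emph{Step 3: $A$ is of type $FP_\infty$.} By Step 2, $\Ext^m_U(A,U)=0$ for all $m\neq d$, so the hypotheses of Theorem~\ref{second}.1 hold. Any product $U^I$ has finite injective dimension by Step 2, hence finite projective dimension by Step 1. Therefore
$$
\nu:\Tor_q^U(A^*,U^I)\rightarrow\Ext_U^{d-q}(A,U^I)=\Ext_U^{d-q}(A,U)^I
$$
is bijective. For $q>0$ the target is zero. For $q=0$, naturality shows that $\nu$ is the canonical map $A^*\otimes_UU^I\rightarrow(A^*)^I$. By Theorem~\ref{crit}, $A^*$ is of type $FP_\infty$. So is $A$, which corresponds to it under an equivalence.
\end{proof}

\subsection{Counterexamples}\label{counter}
\begin{ex}
For the integral group ring of a free group of countably infinite rank, $\pd_UA=1$ and $\Ext^\bullet_U(A,U)$ is concentrated in degree $1$, but $A$ is not perfect. So the condition on $A^*$ in Theorem~\ref{main}(b) and (c) is needed. The algebra $\mathbb{F}_p[\Z/p]$ shows that finite projective dimension is needed.

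Let $G$ be the free product of two free abelian groups of countably infinite rank. Each factor has normal subgroups $\Z^n$ for all $n$, so its cohomology with free coefficients vanishes. By the Mayer-Vietoris sequence, $H^\bullet(G,\Z G)$ is $\Z G$, placed in degree $1$. Thus Theorem~\ref{second}.1 applies although $G$ is not finitely generated, and invertibility cannot be weakened to finite generation in Theorem~\ref{second}.2.
\end{ex}

\begin{ex}
To see that smallness is needed, let
$$
A=k=\prod_{\mathbb N}\mathbb Q,\qquad I=\bigoplus_{\mathbb N}\mathbb Q,\qquad U=k\oplus Ig\subset k[g]/(g^2-1).
$$
This is a $k$-projective Hopf subalgebra of $k[\Z/2]$. Its augmentation ideal $U^+=I(1-g)$ is the direct sum of the ideals generated by the idempotents $e_i(1-g)/2$, where the $e_i$ are the primitive idempotents of $k$. So $U^+$ is projective and not finitely generated, whence $\pd_UA=1$ and $A$ is not perfect.

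We have $\Hom_U(U^+,U)\simeq k$, and the restriction map $U\rightarrow\Hom_U(U^+,U)$ is $a+bg\mapsto a-b$. It is onto, with kernel $I(1+g)$. Hence $\Ext^\bullet_U(A,U)$ is concentrated in degree $d=0$, and $A^*\simeq I$ is countably generated and projective over $A$. Yet $\Ext^1_U(A,U^+)\neq0$, so duality fails even for the projective module $M=U^+$.
\end{ex}

\begin{ex}
Finally, flatness is needed even if $A$ is perfect. We construct a ring $A$, finitely generated as a module over $k=\Z$, such that $U=A^e$ satisfies all the other hypotheses of Theorem~\ref{main} with $d=2$, while duality fails. In this example $\otimes$ means $\otimes_\Z$, and $p$ is a prime.

Let $K=\Z e_1\oplus\Z e_2\oplus V$ be the Kronecker algebra in which $V=e_1Ke_2$ has basis $x,y,z$. It has the bimodule resolution
\begin{equation}\label{kron}
0\rightarrow Ke_1\otimes V\otimes e_2K\rightarrow\bigoplus_iKe_i\otimes e_iK\rightarrow K\rightarrow0.
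\end{equation}
Put $B=K\otimes K$, $e=e_1\otimes e_1$, $f=e_2\otimes e_2$ and $t=x\otimes x\in eBf$. Then $Be=\Z e$, $fB=\Z f$, and $\Z t$ is an ideal. We define
$$
A:=B/p\Z t,\qquad B':=B/\Z t.
$$

\emph{A resolution of $A$.} Let $P\rightarrow B$ be the tensor square of (\ref{kron}). Then $P_2=(Be\otimes fB)^9$, and $P_1$ is a sum of modules $Ba\otimes bB$ for vertex idempotents $a\neq f$, $b\neq e$ with $(a,b)\neq(e,f)$. So $P_1$ and $P_2$ are projective $A^e$-modules. Replace $P_0$ by the projective $A^e$-module $\bar P_0=P_0/(p\Z t\otimes f+e\otimes p\Z t)$. The resulting complex has $H_0=A$, $H_2=0$ and $H_1\simeq\Z$. The last group is generated by $p\xi$, where $\xi\in eP_1f$ has boundary $t\otimes f-e\otimes t$ in $P_0$. Adding a tenth summand, whose generator maps to $p\xi$, gives a projective resolution
\begin{equation}\label{res}
0\rightarrow(Ae\otimes fA)^{10}\rightarrow P_1\rightarrow\bar P_0\rightarrow A\rightarrow0.
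\end{equation}
Thus $A$ is perfect. Comparing (\ref{res}) with $P$ also shows that $\Ext^m_{A^e}(A,Y)$ embeds into $\Ext^m_{B^e}(B,Y)$ for $m\le1$ and all $A$-bimodules $Y$.

\emph{Concentration in degree $2$.} Let $T=\Z\langle x,y,z\rangle/(x^2+yz+zy)$, graded by length. The words not containing $zy$ form a basis of $T$. Identify the dual basis of $V^*$ with $x,z,y$. Then (\ref{kron}) gives
$$
\Ext^0_{K^e}(K,Ke_i\otimes e_jK)=0,\qquad\Ext^1_{K^e}(K,Ke_i\otimes e_jK)=T_{i-j+2},
$$
and the maps $Ke_1\rightarrow Ke_2$ and $e_2K\rightarrow e_1K$ given by $x$ induce left and right multiplication by $x$ in $T$. By the K\"unneth formula, $\Ext^\bullet_{B^e}(B,B^e)$ is free abelian and concentrated in degree $2$. Hence $\Ext^m_{B^e}(B,B^e/pB^e)=0$ for $m\le1$.

Resolve $B'\otimes B'$ by the tensor product of the complexes $Be\rightarrow B$ and $fB\rightarrow B$ given by $t$. Applying $\Ext^2_{B^e}(B,\cdot)$ yields a complex in degrees $0,1,2$ that computes $\Ext^\bullet_{B^e}(B,B'\otimes B')$. The vertex idempotents split it into terms in degree $2$, injective maps from degree $1$ to degree $2$ given by multiplication by $x\otimes x$ in $T\otimes T$, and the complex
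$$
T_1^{\otimes2}\rightarrow T_2^{\otimes2}\oplus T_2^{\otimes2}\rightarrow T_3^{\otimes2}
$$
formed from left and right multiplication by $x\otimes x$. This is exact at its first two terms, since multiplication by $x$ on either side maps basis words injectively to basis words, and a word of length three that begins and ends with $x$ lies in $xT_1x$. So $\Ext^m_{B^e}(B,B'\otimes B')=0$ for $m\le1$.

The torsion subgroup of $A^e$ is killed by $p$. Hence $pA^e\simeq B'\otimes B'$, while $A^e/pA^e=B^e/pB^e$. It follows that $\Ext^m_{A^e}(A,A^e)=0$ for $m\neq2$.

\emph{Failure of duality.} Let $S$ be the left $A$-module $\Z$ on which $f$ acts as the identity and all other paths act as zero, and let $M=S\otimes eA$. This is projective as a right $A$-module, so $\Tor_q^A(M,A^*)=0$ for $q>0$. On the one hand,
$$
\Ext^0_{A^e}(A,M)\subset fMf=eAf\simeq\Z^8\oplus\Z/p.
$$
On the other hand, tensor (\ref{res}) over $A^e$ with $M\otimes_AA^*=S\otimes eA^*$. The tenth summand in degree $2$ becomes
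$$
eA^*e=\Ext^2_{A^e}(A,Ae\otimes eA),
$$
and the differential on it is a multiple of $p$. So all its elements of order $p$ lie in $\Tor_2^{A^e}(M\otimes_AA^*,A)$.

The element $e\otimes t$ spans a subbimodule $Y\simeq\Z/p$ of $Ae\otimes eA$. The quotient $B'e\otimes eB'$ is a summand of $B'\otimes B'$, so $\Ext^1_{A^e}(A,\cdot)$ vanishes on it. Therefore $\Ext^2_{A^e}(A,Y)$ embeds into $eA^*e$. Since $Y=eYf$, we have $\Hom_{A^e}(P_1,Y)=0$, and (\ref{res}) gives $\Ext^2_{A^e}(A,Y)=(\Z/p)^{10}$. Thus $\Tor_2^{A^e}(M\otimes_AA^*,A)$ contains $(\Z/p)^{10}$ and is not isomorphic to $\Ext^0_{A^e}(A,M)$.
\end{ex}

\end{document}
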